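\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{{\tilde\Gamma}}
\newcommand{\tB}{{\tilde B}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tK}{{\tilde K}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\tz}{{\tilde z}}
\newcommand{\te}{{\tilde e}}
\newcommand{\td}{{\tilde d}}

\begin{document}

\title[The isomorphism problem]{Splitting Algebras: The Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite ranked poset $\Gamma$ has a splitting algebra $A_\Gamma$, in the sense of Gelfand, Retakh, Serconek and Wilson. We decide, for all such posets and over every field, when two splitting algebras are isomorphic: this happens exactly when the two Hasse diagrams have the same blocks. As a corollary, a finite regular CW complex or a simple matroid is determined by its splitting algebra, and even by the cohomology algebra of that algebra. We also find all graded automorphisms of $A_\Gamma$ when $\Gamma$ has a greatest element and at least three elements in each intermediate rank. An example shows that $A_\Gamma$ separates posets which its associated graded algebra $A'_\Gamma$ does not.
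\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is an arbitrary field and all algebras are unital $\F$-algebras.

Let $\Gamma$ be a finite ranked poset with least element $*$. Its {\it splitting algebra} $A_\Gamma$, defined in \cite{GRSW}, has a generator for each edge of the Hasse diagram. The relations say that the product of the linear polynomials $s-e$ along a descending path depends only on the ends of the path (see \ref{original}). The Boolean lattice of rank $n$ gives the algebra $Q_n$ of pseudo-roots of a noncommutative polynomial \cite{GRW}. Filtering $A_\Gamma$ by rank produces an associated graded algebra $A'_\Gamma$.

A good deal of the work on these algebras recovers features of $\Gamma$ one at a time. Behind it lies the question of how much of $\Gamma$ the algebra remembers. We answer that question completely.

The {\it blocks} of $\Gamma$ are the blocks of its Hasse diagram, that is, the maximal connected subgraphs which have an edge and have no cut vertex of their own. Each block is again a finite ranked poset. Two posets {\it have the same blocks} if their blocks can be matched in pairs so that matched blocks are isomorphic posets. Our main theorem is:

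\begin{thm}\label{intro1}
Let $\Gamma$ and $\tG$ be finite ranked posets. Then $A_\Gamma$ and $A_\tG$ are isomorphic as algebras if and only if $\Gamma$ and $\tG$ have the same blocks.
\end{thm}

The isomorphism is not assumed to respect the grading or the rank filtration, and nothing is assumed about the posets. In particular the algebras need not be quadratic. The ``if'' part is elementary, because $A_\Gamma$ is the free product of the splitting algebras of the blocks. The content of \ref{intro1} is that this accounts for every coincidence.

The splitting algebra of a regular CW complex is that of its poset of cells, with a least element adjoined. The splitting algebra of a simple matroid is that of its lattice of flats. For the words {\it uniform} and {\it Cohen-Macaulay} we refer to \cite{Sh}. From \ref{intro1} we deduce:

\begin{thm}\label{intro2}
{\rm (1)} If the Hasse diagram of $\Gamma$ has no cut vertex, then every finite ranked poset with splitting algebra isomorphic to $A_\Gamma$ is isomorphic to $\Gamma$.

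{\rm (2)} Two finite regular CW complexes with isomorphic splitting algebras are isomorphic as cell complexes. The same holds for simple matroids.

{\rm (3)} Let $\Gamma$ and $\tG$ be uniform, for instance Cohen-Macaulay. If $\Ext_{A_\Gamma}(\F,\F)$ and $\Ext_{A_\tG}(\F,\F)$ are isomorphic as algebras graded by cohomological degree, then $\Gamma$ and $\tG$ have the same blocks. In particular, the cohomology algebra may replace the splitting algebra in {\rm (2)}.
\end{thm}

An isomorphism of splitting algebras need not be induced by a map of posets. Already $Q_2$ has a positive-dimensional family of graded automorphisms which are not scalar (see \ref{exotic}), and this is the main difficulty in proving \ref{intro1}. For large enough posets such automorphisms disappear.

\begin{thm}\label{intro3}
Suppose that $\Gamma$ has a greatest element, of rank $n\ge2$, and at least three elements of each rank $1,\dots,n-1$. Then the group of graded automorphisms of $A_\Gamma$ is $\F^\times\times\Aut(\Gamma)$. For $Q_n$ with $n\ge3$ it is $\F^\times\times S_n$.
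\end{thm}

It is essential to work with $A_\Gamma$ itself. Shelton showed in \cite{Sh} that $A_\Gamma$ can have less cohomology than $A'_\Gamma$. Nevertheless $A_\Gamma$ can be the finer invariant.

\begin{thm}\label{intro4}
There are Cohen-Macaulay posets $\Gamma$ and $\tG$ with $A'_\Gamma\cong A'_\tG$ and $A_\Gamma\not\cong A_\tG$.
\end{thm}

The closest earlier work is that of Durst \cite{Durst}, who studied the equivalence relation ``$A_\Gamma\cong A_\tG$'' for uniform posets by passing to the quadratic dual of $A'_\Gamma$. She showed that this dual identifies several families, among them the Boolean lattices, the lattices of subspaces and the complete layered graphs. She also produced many non-isomorphic posets for which the duals agree, so the only new point in \ref{intro4} is that $A_\Gamma$ tells such posets apart. For automorphisms assumed to preserve the rank filtration, a description like that of \ref{intro3} appears in \cite{Duffy}. Theorem \ref{intro1} is analogous to the theorem of \cite{KMNR} that a partially commutative free algebra determines its commutation graph.

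We also note the relation to the topological results on splitting algebras. The Hilbert series is computed from order complexes in \cite{RSW4}. The Koszul property is tied to topology in \cite{RSW3}, \cite{CPS} and \cite{SadSh}. In \cite{KS} the cohomology of the order complex of a Cohen-Macaulay poset is recovered from an auxiliary algebra. In \cite{Sh} the cohomology of $A'_\Gamma$ is computed, and $A'_\Gamma$ is shown to be Koszul exactly when $\Gamma$ is Cohen-Macaulay. By \ref{intro2}, the splitting algebra of a complex contains the whole complex, and with it the homeomorphism type.

Apart from elementary graph theory, the only outside result used in the proof of \ref{intro1} is the following theorem of Bell and Zhang.

\begin{thm}[\cite{BZ}]\label{bz}
If two connected graded algebras, each finitely generated in degree one, are isomorphic as ungraded algebras, then they are isomorphic as graded algebras.
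\end{thm}

\section{Definitions, preliminaries and the tree of classes}

\begin{defn}
A {\it finite ranked poset} is a finite poset $\Gamma$ with least element $*$ such that, for each $x$, all maximal chains of $[*,x]$ have one length $\rk(x)$. We write $x\to y$, and speak of an {\it edge}, when $x$ covers $y$. A {\it path} $\pi=(e_1,\dots,e_n)$ is a sequence of edges $e_i=(x_{i-1}\to x_i)$. Two paths are {\it parallel} if they have the same first vertex and the same last vertex.
\end{defn}

Let $s$ be a central indeterminate and put $P(\pi)=(s-e_1)\cdots(s-e_n)$.

\begin{defn}[\cite{GRSW}]\label{original}
The algebra $A_\Gamma$ is generated by the edges of $\Gamma$, in degree one. Its relations say that $P(\pi)$ and $P(\pi')$ have the same coefficients whenever $\pi$ and $\pi'$ are parallel.
\end{defn}

For $S\subseteq\Gamma$, let $\F S$ be the vector space with basis $S$, and let $U_S\subset \F S$ be the subspace of vectors with coordinate sum zero. For $v\in\F\Gamma$ we write $v[x]$ for the coefficient of $x$ and $v|_S$ for the projection to $\F S$. Put $V=U_\Gamma$.

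A {\it cycle} is a family of scalars $c=(c_e)$, indexed by the edges, with $\sum_{e=(x\to y)}c_e(x-y)=0$. Thus at each vertex $y$ the sum of $c_e$ over the edges ending at $y$ equals the sum over the edges starting at $y$. We call this common value $c(y)$.

Choosing one edge out of each $x\ne*$ gives a spanning tree, whose fundamental cycles are differences of parallel paths. Hence such differences span the cycles, and the linear relations of $A_\Gamma$ are exactly the cycles. We therefore identify the edge $x\to y$ with the vector $x-y\in V$ and write
$$A_\Gamma=T(V)/I,$$
where the ideal $I$ is generated in degrees at least two. Let $R\subset V\otimes V$ be the part of $I$ in degree two. It is spanned by the differences $q(\pi)-q(\pi')$ for parallel paths, where $q(\pi)=\sum_{i<j}e_i\otimes e_j$.

\begin{lemma}\label{quadratic}
The space $R$ consists of the tensors
$$L(c)=\sum_{e=(x\to y)}c_e\,(x-y)\otimes y=\sum_{e=(x\to y)}c_e\,x\otimes y-\sum_y c(y)\,y\otimes y,$$
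where $c$ runs over the cycles.
\end{lemma}

\begin{proof}
We have $q(\pi)=\sum_i e_i\otimes(x_i-x_n)=\sum_i e_i\otimes x_i-(x_0-x_n)\otimes x_n$. The last term depends only on the ends of $\pi$. So $q(\pi)-q(\pi')=L(\pi-\pi')$ for parallel paths.
\end{proof}

We use the standard facts about blocks of a connected graph. The blocks partition the edges. Two distinct edges lie in one block exactly when they lie on a common circuit. All simple walks between two given vertices pass through the same blocks, in the same order, and enter and leave them at the same vertices.

\begin{lemma}\label{blocks}
Each block of $\Gamma$ is the Hasse diagram of a finite ranked poset, and $A_\Gamma$ is the free product of the splitting algebras of the blocks.
\end{lemma}

\begin{proof}
A path between two vertices of a block stays in the block. Every walk from the block to $*$ passes through one particular vertex $a$ of the block, so all vertices of the block lie above $a$. This proves the first claim. Two parallel paths break up into segments which are pairwise parallel and lie in single blocks. So every relation follows from relations within the blocks.
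\end{proof}

Call $\Gamma$ {\it reduced} if no vertex other than $*$ is a cut vertex. Gluing the blocks of any $\Gamma$ together at their least elements gives a reduced poset with the same blocks and, by \ref{blocks}, the same splitting algebra. Reduced posets with the same blocks are isomorphic.

\begin{defn}
Let $\sim$ be the equivalence relation on $\Gamma$ generated by the condition that $x$ and $x'$ have the same rank and a common upper bound. Its equivalence classes are called {\it classes}. A class is {\it large} if it has at least two elements. For a class $C\ne\{*\}$, let $E_C$ be the set of edges starting in $C$, and let $S(C)$ be the set of their lower ends.
\end{defn}

If $x\to y$, $x'\to y'$ and $x\sim x'$, then $y\sim y'$. Hence $S(C)$ lies in a single class $p(C)$. We call $p(C)$ the {\it parent} of $C$, and $C$ a {\it child} of $p(C)$. In this way the classes form a tree with root $\{*\}$. Put
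$$U=\bigoplus_B U_B,$$
the sum being over all classes. The edges of $E_C$ have a common image $\eps_C$ in $V/U$. Since the classes form a tree, the $\eps_C$ are a basis of $V/U$.

Say that two distinct vertices are {\it linked} if they lie in one set $S(C)$.

\begin{lemma}\label{classes}
{\rm (1)} Any two elements of a class are joined by a chain of linked pairs.

{\rm (2)} For each cycle $c$ and each class $C\neq\{*\}$ we have $\sum_{e\in E_C}c_e=\sum_{y\in C}c(y)=0$. Also $c(*)=0$.

{\rm (3)} If $\Gamma$ is reduced and $C$ has rank at least two, then $|S(C)|\ge2$. In particular $p(C)$ is large.
\end{lemma}

\begin{proof}
Let $x\ne x'$ have the same rank and lie below $b$. Choose $z,z'\le b$ covering $x,x'$. Then $z\sim z'$, so $x$ and $x'$ are linked. This gives (1).

Let $J$ be the union of $C$ and its descendants. The edges with exactly one end in $J$ are those of $E_C$. Applying the indicator function of $J$ to the equation defining a cycle gives (2). If $S(C)=\{a\}$ with $a\ne *$, then $a$ separates $J$ from $*$. This gives (3).
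\end{proof}

The last lemma of this section lets us treat two paths as parallel when their ends are merely equivalent.

\begin{lemma}\label{fold}
Let $\pi$ and $\pi'$ both start in the class $D_1$ and end in the class $D_0$. Let $U'$ be the sum of the $U_K$ over all classes $K$ which do not lie strictly between $D_1$ and $D_0$ in the tree. Then
$$q(\pi)-q(\pi')\in R+U'\otimes V+V\otimes U'.$$
\end{lemma}

\begin{proof}
Work with polynomials over $A_\Gamma/(U')$, and let $P_x$ be the polynomial of any path from $x$ to $*$. Any two paths from $D_0$ to $*$ agree edge by edge modulo $U'$, so $P_a$ is independent of $a\in D_0$.

Let $x,x'\in D_1$ lie below $b$. Paths from $b$ to $x$ and to $x'$ agree edge by edge modulo $U'$, so $P_b=QP_x=QP_{x'}$ for a monic polynomial $Q$. Monic polynomials can be cancelled, so $P_x=P_{x'}$. Thus $P_x$ is independent of $x\in D_1$.

It follows that $P(\pi)P_a=P(\pi')P_a$, whence $P(\pi)=P(\pi')$. Now compare the coefficients of degree two.
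\end{proof}

\section{Proof of Theorem \ref{intro1}}

The ``if'' part is \ref{blocks}. For the converse, assume $A_\Gamma\cong A_\tG$. We may take both posets to be reduced, and must then prove $\Gamma\cong\tG$. After extending scalars we may take $\F$ to be infinite.

By \ref{bz} there is a graded isomorphism. We use it to regard both algebras as the same quotient $T(V)/I$. So the edges of $\tG$, and more generally the differences of its vertices, are vectors in $V$. Objects attached to $\tG$ carry a tilde. Coordinates are always taken with respect to $\Gamma$.

The first three lemmas recover the large classes from the pair $(V,I)$.

\begin{lemma}\label{rank}
A functional $f\in V^*$ satisfies $(f\otimes1+1\otimes f)R=0$ if and only if $f$ is constant on the edges of each block.
\end{lemma}

\begin{proof}
Extend $f$ to $\F\Gamma$. For a cycle $c$ we have $\sum c_e(f(x)x-f(y)y)=0$. Subtracting this from $(f\otimes1+1\otimes f)L(c)$ leaves $-\sum c_ef(e)\,e$. This vanishes exactly when $(c_ef(e))$ is a cycle. If $c$ comes from a circuit, that means $f$ is constant on the edges of the circuit. Since the circuits span the cycles, the lemma follows.
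\end{proof}

The functionals in \ref{rank} form a space $Z$ which depends only on $R$. It contains the rank function of each poset, so no edge of either poset is annihilated by all of $Z$. As $\F$ is infinite, some $\rho\in Z$ is non-zero on every edge of both posets. By \ref{blocks}, multiplying the edges of one block by a non-zero scalar is an automorphism. Adjusting our identification by such automorphisms on both sides, we assume from now on that
\begin{equation}\label{normal}
\rho(e)=1\quad\text{for every edge $e$ of $\Gamma$ or of $\tG$.}
\end{equation}
These standing assumptions are symmetric in $\Gamma$ and $\tG$.

\begin{lemma}\label{free}
The space $U$ is the smallest subspace $W\subseteq\ker\rho$ for which $I\subseteq(W)$. Hence $U=\tilde U$.
\end{lemma}

\begin{proof}
Parallel paths agree edge by edge modulo $U$, so $I\subseteq(U)$. Conversely, suppose $W\subseteq\ker\rho$ and $I\subseteq(W)$. For parallel paths we then have $e_1\otimes\cdots\otimes e_n=e'_1\otimes\cdots\otimes e'_n$ in $T(V/W)$. By \eqref{normal} this forces $e_i\equiv e'_i$ modulo $W$ for every $i$. Adding these congruences gives $x_i-x'_i\in W$. The differences $x_i-x'_i$ obtained from parallel paths span $U$.
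\end{proof}

\begin{lemma}\label{large}
There is a bijection $B\leftrightarrow\tB$ between the large classes of $\Gamma$ and those of $\tG$ such that $U_B=U_\tB$ and $\eps_B=\eps_\tB$.
\end{lemma}

\begin{proof}
Let $\beta\in(V/U)^*$ and $g\in V^*$. We determine when
\begin{equation}\label{rep}
v\longmapsto\begin{pmatrix}0&g(v)\\0&\beta(v)\end{pmatrix}
\end{equation}
defines a representation of $T(V)/I$. Let $\pi,\pi'$ be parallel paths with vertices $x_i,x'_i$. Put $\beta_i=\beta(e_i)=\beta(e'_i)$ and $u_i=g(x_i-x'_i)$, so that $u_0=u_n=0$. The matrices $P(\pi)$ and $P(\pi')$ have the same diagonal. Up to sign, their upper right entries differ by
$$\sum_{i=1}^n(u_{i-1}-u_i)\,s^{i-1}\prod_{j>i}(s-\beta_j)=\sum_{i=1}^{n-1}\beta_{i+1}u_i\,Q_i,
\qquad Q_i=s^{i-1}\prod_{j>i+1}(s-\beta_j).$$
If $i<k$ and $\beta_{k+1}\ne0$, then at most $k-i-1$ of $\beta_{i+2},\dots,\beta_{k+1}$ are zero, so $Q_k$ vanishes at $s=0$ to higher order than $Q_i$. Hence the $Q_i$ with $\beta_{i+1}\ne0$ are linearly independent, and the sum is zero only if every $\beta_{i+1}u_i$ is zero. Note that $\beta_{i+1}=\beta(\eps_B)$, where $B$ is the class of $x_i$. Therefore \eqref{rep} is a representation if and only if $g$ vanishes on
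$$U(\beta)=\bigoplus_{\beta(\eps_B)\ne0}U_B.$$

It follows that $U(\beta)$ is the same space for both posets. The set of $\beta$ with $U(\beta)\ne U$ is the union of the hyperplanes $\beta(\eps_B)=0$, for $B$ large. Since $\F$ is infinite, this union determines the hyperplanes, and \eqref{normal} then determines the vectors $\eps_B$. Finally, $U_B$ is the intersection of the $U(\beta)$ with $\beta(\eps_B)\ne0$.
\end{proof}

The next step is to compare the elements of $\tB$ with those of $B$, for a large class $B$. The projection $v\mapsto v|_B$ is the identity on $U_\tB$ and kills $U_\tK$ for every other class $\tK$. This justifies the following definition.

\begin{defn}\label{views}
For $\tx\in\tB$, put $\xi(\tx)=\td|_B$, where $\td$ is any edge starting at $\tx$. If $\tC$ is a child of $\tB$ and $\tx\in S(\tC)$, put $\eta(\tx)=-\te|_B$, where $\te$ is any edge of $E_\tC$ ending at $\tx$.
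\end{defn}

The vectors $\xi(\tx)$ and $\eta(\tx)$ are the positions of $\tx$ in $\F B$ as seen from below and from above. The second depends on $\tC$, which will be clear from the context. Whenever the terms are defined,
\begin{equation}\label{diff}
\xi(\tx)-\xi(\tx')=\tx-\tx'=\eta(\tx)-\eta(\tx').
\end{equation}

The edge $\td$ differs from an edge of $E_B$ by an element of $U$, so $\xi(\tx)$ has coordinate sum one. By \eqref{diff} and \ref{large}, the vectors $\xi(\tx)$ are a basis of $\F B$. Call a bijection $\sigma:\tB\to B$ {\it admissible} if
$$\xi(\tx)[\sigma\tx]\ne0\quad\text{for all }\tx\in\tB.$$
Admissible bijections exist, since a non-zero determinant has a non-zero term.

\begin{lemma}\label{diamond}
Let $\sigma:\tB\to B$ be admissible and let $\tC$ be a child of $\tB$. Let $\tx\ne\tx'$ belong to $S(\tC)$, and put $x=\sigma\tx$ and $x'=\sigma\tx'$.

{\rm (1)} The vectors $\xi(\tx)$, $\xi(\tx')$ and $\eta(\tx)$ lie in $\F x+\F x'$. Moreover $\eta(\tx)$ has coordinate sum one, and $\eta(\tx)[x]\ne0$.

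{\rm (2)} If $|S(\tC)|\ge3$, then $\xi(\tx)=\eta(\tx)=x$.

{\rm (3)} We have $\eps_\tC=\sum_K\lambda_K\eps_K$, where $K$ runs over the children of $B$, and $\sigma(S(\tC))\subseteq S(K)$ whenever $\lambda_K\ne0$.
\end{lemma}

\begin{proof}
Let a bar denote the linear map which is the identity on $\F B$ and collapses each class $K\ne B$ to a single basis vector $[K]$. Its kernel is $\sum_{K\ne B}U_K=\sum_{\tK\ne\tB}U_\tK$. Put $D=p(B)$. By \ref{quadratic} and \ref{classes}(2), every element of $\overline R$ has the form
\begin{equation}\label{local}
\sum_K\,[K]\otimes u^K+u\otimes[D]-\diag(u).
\end{equation}
Here $K$ runs over the children of $B$, $u^K\in U_{S(K)}$, $u=\sum_Ku^K$, and $\diag(u)=\sum_y u[y]\,y\otimes y$. Explicitly, for $L(c)$ one has $u=\sum_{y\in B}c(y)y$, and $u^K$ is the sum of $c_ey$ over the edges $e=(z\to y)$ of $E_K$.

Choose paths $(\te,\td)$ and $(\te',\td')$ of length two which start in $\tC$ and pass through $\tx$ and $\tx'$ respectively. Write $\xi=\xi(\tx)$, $\xi'=\xi(\tx')$, $\eta=\eta(\tx)$ and $w=\xi-\xi'\ne0$. For some scalars $\lambda_K$ the images of the four edges are
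$$\overline{\te}=\sum_{K\ne B}\lambda_K[K]-\eta,\qquad \overline{\te'}=\overline{\te}+w,\qquad \overline{\td}=\xi-[D],\qquad\overline{\td'}=\xi'-[D].$$
By \ref{fold}, applied to $\tG$, the space $\overline R$ contains
$$\overline{\te}\otimes\overline{\td}-\overline{\te'}\otimes\overline{\td'}
=\sum_K\lambda_K[K]\otimes w+w\otimes[D]-(\eta\otimes w+w\otimes\xi').$$

Comparing with \eqref{local}, we find that $u=w$, that $\lambda_K=0$ unless $K$ is a child of $B$, and that $\lambda_Kw=u^K$ for each child $K$. Hence $\sum\lambda_K=1$, and so $\eta$ has coordinate sum one. We also find that
\begin{equation}\label{ranktwo}
\eta\otimes w+w\otimes\xi'=\diag(w).
\end{equation}

The rank of the right side is the size of the support of $w$. This is at least two, because $w$ is non-zero with coordinate sum zero. The left side has rank at most two. So $w$ is supported on exactly two elements, and each of the pairs $\eta,w$ and $w,\xi'$ spans the corresponding coordinate plane. This plane also contains $\xi=\xi'+w$. By admissibility the two elements are $x$ and $x'$.

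Thus $w$ is a non-zero multiple of $x-x'$. The coefficient of $x\otimes x'$ in \eqref{ranktwo} gives $\eta[x]=\xi'[x']\ne0$, which completes the proof of (1).

If $S(\tC)$ has a third element, then by (1) the vector $\xi$ lies in two different coordinate planes containing $x$. So $\xi=x$, and likewise $\xi'=x'$. Then $\eta[x]=1$ and $\eta=x$. This is (2).

Reducing $\overline{\te}$ modulo $U_B$ gives $\eps_\tC=\sum\lambda_K\eps_K$, so the $\lambda_K$ depend only on $\tC$. If $\lambda_K\ne0$, then $w\in U_{S(K)}$, that is, $x,x'\in S(K)$. Letting $\tx$ and $\tx'$ vary, we obtain (3).
\end{proof}

Because $\tG$ is reduced, \ref{classes}(3) shows that \ref{diamond} applies to every child of $\tB$.

\begin{rmk}\label{exotic}
The vector $\xi(\tx)$ need not be a vertex. Let $\Gamma$ have two atoms $x,x'$ and a greatest element $b$ covering both, so that $A_\Gamma=Q_2$. In the generators $u=x-x'$, $y=b-x$ and $z=x'-*$, the only relation is $yu=uz$ (cf.\ \cite[Proposition 1.1.2]{GRW}). For all scalars $\lambda$ and $\mu\neq0$, the assignment $(u,y,z)\mapsto(\mu u,\,y+\lambda u,\,z+\lambda u)$ is an automorphism.
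\end{rmk}

\begin{lemma}\label{children}
Let $B$ be a large class.

{\rm (1)} The bijection of \ref{large} matches the large children of $\tB$ with the large children of $B$.

{\rm (2)} There is a bijection $\tau$ from the one-element children of $\tB$ to those of $B$ such that $\sigma(S(\tC))\subseteq S(\tau\tC)$ for every such child $\tC$ and every admissible $\sigma:\tB\to B$.

{\rm (3)} For each large child $\tC$ and each admissible $\sigma$ we have $\sigma(S(\tC))=S(C)$.
\end{lemma}

\begin{proof}
By \ref{diamond}(3) and symmetry, the vectors $\eps_\tC$ for the children of $\tB$ and the vectors $\eps_K$ for the children of $B$ are bases of the same space. For a large child we have $\eps_\tC=\eps_C$, so $C$ is a child of $B$. Together with symmetry, this gives (1).

Choose a non-zero term in the determinant of the change of basis. It defines a bijection $\tau$ between all the children, which must send $\tC$ to $C$ when $\tC$ is large. By (1), it therefore matches the one-element children. By \ref{diamond}(3) we have $\sigma(S(\tC))\subseteq S(\tau\tC)$ for every child $\tC$. This gives (2) and one inclusion in (3). Symmetry gives $|S(C)|\le|S(\tC)|$, so that inclusion is an equality.
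\end{proof}

It remains to compare the edges which start in a large class. Let $C$ be a large class of rank at least two, with parent $B$. For $\te=(\tz\to\tx)$ in $E_\tC$, put
$$\Theta(\te)=\xi(\tz)\otimes\eta(\tx)=-\te|_C\otimes\te|_B\in\F C\otimes\F B.$$

\begin{lemma}\label{hexagon}
{\rm (1)} If $z\in C$ does not cover $x\in B$, then the scalar $\xi(\tz)[z]\cdot\eta(\tx)[x]$ is the same for all edges $\tz\to\tx$ of $E_\tC$.

{\rm (2)} $|E_\tC|=|E_C|$.
\end{lemma}

\begin{proof}
Let $M$ be the space of combinations, with coefficient sum zero, of the tensors $z\otimes x$ for $(z\to x)\in E_C$. By \ref{quadratic} and \ref{classes}(2), the projection to $\F C\otimes\F B$ takes $R$ into $M$. We claim that
\begin{equation}\label{theta}
\Theta(\te)-\Theta(\te')\in M\quad\text{for all }\te,\te'\in E_\tC.
\end{equation}

By \ref{classes}(1), we may assume that the upper ends of $\te$ and $\te'$ both lie in $S(\tK)$ for one child $\tK$ of $\tC$. Extend $\te$ to a path $\pi=(\te_1,\te,\te_3)$ starting in $\tK$, and extend $\te'$ to a path $\pi'$ in the same way. The projection of $q(\pi)$ to $\F C\otimes\F B$ is
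$$\te_1|_C\otimes(\te+\te_3)|_B+\te|_C\otimes\te_3|_B=(\te_1+\te)|_C\otimes(\te+\te_3)|_B+\Theta(\te).$$
On passing from $\pi$ to $\pi'$, the vector $\te_1+\te$ changes by an element of $U_\tK+U_\tB$, and $\te+\te_3$ changes by an element of $U_\tC+U_{p(\tB)}$. So the first term on the right is unchanged. Both projections kill the space $U'$ of \ref{fold}, and that lemma now gives \eqref{theta}.

Statement (1) is immediate from \eqref{theta}. For (2), note that the $\eta(\tx)$ with $\tx\in S(\tC)$ are affinely independent by \eqref{diff} and have coordinate sum one. So they are linearly independent, and hence so are the $\Theta(\te)$. Thus $|E_\tC|-1\le\dim M=|E_C|-1$, and symmetry gives equality.
\end{proof}

\begin{prop}\label{edges}
Let $C$ be a large class of rank at least two, with parent $B$, and let $\sigma:\tB\to B$ be admissible. Then $\sigma$ can be extended by an admissible bijection $\tC\to C$ so as to carry $E_\tC$ into $E_C$.
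\end{prop}

\begin{proof}
Extend $\sigma$ by any admissible bijection. Call an edge $\tz\to\tx$ of $E_\tC$ {\it bad} if $\sigma\tz$ does not cover $\sigma\tx$. Suppose that $\tz\to\tx$ is bad, and put $z=\sigma\tz$ and $x=\sigma\tx$. By admissibility and \ref{diamond}(1), the constant in \ref{hexagon}(1) for the pair $z,x$ is a non-zero scalar $\theta$. Consequently $z$ lies in the support of $\xi(\tz')$ for every $\tz'\in\tC$, and $x$ lies in the support of $\eta(\tx')$ for every $\tx'\in S(\tC)$.

By \ref{diamond}(2), the second statement forces $S(\tC)$ to have just two elements $\tx$ and $\tx'$. Put $x'=\sigma\tx'$, so that $S(C)=\{x,x'\}$ by \ref{children}(3). The vector $\eta(\tx)-\eta(\tx')$ is a non-zero multiple of $x-x'$, so $\eta(\tx)[x]\ne\eta(\tx')[x]$. As $\theta\ne0$, no element of $\tC$ covers both $\tx$ and $\tx'$. By \ref{hexagon}(2) we get $|E_C|=|\tC|=|C|$. So each element of $C$ covers exactly one of $x$ and $x'$. In particular $z\to x'$.

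Choose $z'\in C$ with $z'\to x$, and put $\tz'=\sigma^{-1}z'$. Then $\tz'\ne\tz$. Since $\tC$ is large, $\tz'$ is linked to some $\tz''$. By \ref{diamond}(1), the support of $\xi(\tz')$ lies in $\{z',\sigma\tz''\}$. This support contains $z$, so $\tz''=\tz$. Hence $\xi(\tz)-\xi(\tz')$ is a non-zero multiple of $z-z'$, and $\xi(\tz)[z]\ne\xi(\tz')[z]$. As $\theta\ne0$, it follows that $\tz'$ does not cover $\tx$. So $\tz'\to\tx'$, and this edge is also bad.

The first paragraph, applied to this second bad edge, shows that $z'$ too lies in the support of every $\xi(\tz''')$ with $\tz'''\in\tC$. These supports have at most two elements, so they all equal $\{z,z'\}$. The vectors $\xi(\tz''')$ are a basis of $\F C$, and therefore $C=\{z,z'\}$. Moreover the other bijection, $\tz\mapsto z'$ and $\tz'\mapsto z$, is also admissible. It carries the two edges $\tz\to\tx$ and $\tz'\to\tx'$ of $E_\tC$ to the edges $z'\to x$ and $z\to x'$.
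\end{proof}

We can now construct a bijection $\sigma:\tG\to\Gamma$. By \ref{classes}(3) and \ref{children}(1), the bijection of \ref{large} matches the large classes of rank at least two, compatibly with their parents. It therefore also matches the large classes of rank one.

On each large class of rank one, let $\sigma$ be any admissible bijection. Define $\sigma$ on the other large classes by \ref{edges}, in order of increasing rank. On the one-element classes of rank at least two, use the bijections $\tau$ of \ref{children}(2). Send least element to least element.

What remains, on each side, is the set of atoms which form a class by themselves. These two sets have the same size, since $|\tG|=\dim V+1=|\Gamma|$. We match them arbitrarily.

The bijection $\sigma$ takes atoms to atoms. By \ref{edges} and \ref{children}(2), it therefore takes every edge to an edge. So $\tG$ has at most as many edges as $\Gamma$, and by symmetry it has exactly as many. Hence $\sigma$ is an isomorphism of directed Hasse diagrams, and so of posets. This proves \ref{intro1}. \qed

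\section{Proofs of \ref{intro2} and \ref{intro3}}

Part (1) of \ref{intro2} is the case of \ref{intro1} in which $\Gamma$ has at most one block.

For (2), suppose that every element of rank at least two covers at least two elements. If a vertex other than $*$ is removed, each remaining vertex still has a path to $*$. So the poset is reduced. This applies to the poset of cells of a regular CW complex and to the lattice of flats of a simple matroid. By \ref{intro1}, two such posets with isomorphic splitting algebras are isomorphic. A simple matroid is determined by its lattice of flats, and a regular CW complex by its poset of cells \cite{Bj}.

For (3), recall from \cite{RSW2} that $A_\Gamma$ is quadratic when $\Gamma$ is uniform. For a quadratic algebra $T(V)/(R)$ one has $\Ext^1=V^*$, and the kernel of the product $\Ext^1\otimes\Ext^1\to\Ext^2$ is the annihilator of $R$ (see \cite[Chapter 1]{PP}). So the cohomology algebra determines the algebra, and \ref{intro1} applies. The posets in (2) are Cohen-Macaulay, and Cohen-Macaulay posets are uniform by \cite[Theorem 1.2]{Sh}. This proves \ref{intro2}. \qed

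\medskip

We turn to \ref{intro3}, and may again assume that $\F$ is infinite. Here $\Gamma$ has no cut vertex, and its classes are the rank levels $\Gamma(k)$. Write $U_k=U_{\Gamma(k)}$. Then $U_0=U_n=0$, while $\dim U_k\ge2$ for $0<k<n$. The scalars and $\Aut(\Gamma)$ generate a copy of $\F^\times\times\Aut(\Gamma)$ among the graded automorphisms.

Let $\phi$ be any graded automorphism. By \ref{rank}, the space $Z$ is spanned by the rank function $\rho$. After multiplying $\phi$ by a scalar we have $\rho\phi=\rho$. Apply the previous section to the copy $\tG$ of $\Gamma$ whose edges are the vectors $\phi(e)$. It produces an automorphism $\sigma$ of $\Gamma$. By \ref{diamond}(2), we have $\xi(\tx)=\eta(\tx)=\sigma\tx$ in every intermediate rank. By \ref{large} and \ref{diamond}(3), $\phi$ induces the identity on $V/U$.

Replace $\phi$ by $\sigma^{-1}\phi$. By \eqref{diff}, $\phi$ is now the identity on $U$ as well. Hence there are vectors $h_k\in U$ such that
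$$\phi(e)=e+h_k\quad\text{for every edge $e$ starting in rank $k$.}$$
Let $h_{k,j}$ be the component of $h_k$ in $U_j$. The values of $\xi$ and $\eta$ show that $h_{k,k}=h_{k,k-1}=0$. We must prove that the other components vanish too.

For a cycle $c$, put $u_k=\sum_{y\in\Gamma(k)}c(y)y\in U_k$. Extend $\phi$ to $\F\Gamma$ by fixing $*$, so that $\phi(y)=y+h_1+\dots+h_k$ for $y$ of rank $k$. Substituting in the first formula of \ref{quadratic}, and using \ref{classes}(2), gives
$$(\phi\otimes\phi)L(c)-L(c)=\sum_{k=1}^{n-1}\left(h_{k+1}\otimes u_k-u_k\otimes h_k\right).$$
This tensor lies in $R$. By \ref{quadratic}, its component in $\F\Gamma(i)\otimes\F\Gamma(j)$ is zero unless $i\in\{j,j+1\}$. Thus, for $0<i,j<n$ with $i\notin\{j,j+1\}$, every cycle satisfies
$$h_{j+1,i}\otimes u_j=u_i\otimes h_{i,j}.$$

Differences of paths from the greatest element to $*$ show that $c\mapsto u_i$ maps onto $U_i$. Since $\dim U_i\ge2$, we may choose $c$ so that $u_i$ is not a multiple of $h_{j+1,i}$. This gives $h_{i,j}=0$. Choosing next a cycle with $u_j\ne0$ gives $h_{j+1,i}=0$. The first conclusion shows that $h_1=\dots=h_{n-1}=0$. The second, with $j=n-1$, shows that $h_n=0$. So $\phi$ is the identity, and \ref{intro3} is proved. \qed

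\section{Proof of \ref{intro4}}

A single small example suffices. Let $X$ be a tree with three edges, regarded as a regular CW complex, and let $\Gamma_X$ be its poset of cells with $*$ adjoined. This is a Cohen-Macaulay poset with four atoms and three elements $b_1,b_2,b_3$ of rank two. Write $v_x=x-*$. If $b_i$ covers $x_i$ and $x'_i$, put $u_i=v_{x_i}-v_{x'_i}$.

\begin{lemma}\label{example}
The algebra $A'_{\Gamma_X}$ is isomorphic to
$$\F\langle a_1,a_2,a_3,u_1,u_2,u_3,w\rangle/(a_1u_1,\;a_2u_2,\;a_3u_3).$$
\end{lemma}

\begin{proof}
Since $X$ is a tree, the $u_i$ are linearly independent. Together with one more vector $w$, they form a basis of the span of the $v_x$ for $x$ an atom. Put $a_i=v_{b_i}$.

In $A_{\Gamma_X}$ we have $(a_i-v_{x_i})v_{x_i}=(a_i-v_{x'_i})v_{x'_i}$. The rank filtration gives $v_x$ the weight $\rk(x)$, so the leading form of this relation is $a_iu_i$. By \cite[Theorem 1.1]{Sh}, a minimal set of relations for $A'_{\Gamma_X}$ consists of three quadratic ones. The three linearly independent relations $a_iu_i$ are therefore defining relations.
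\end{proof}

Let $X$ be the path with three edges and $Y$ the star with three edges. By \ref{example}, $A'_{\Gamma_X}\cong A'_{\Gamma_Y}$. The complexes $X$ and $Y$ are not isomorphic, or even homeomorphic, so $A_{\Gamma_X}\not\cong A_{\Gamma_Y}$ by \ref{intro2}(2). This proves \ref{intro4}. \qed

\end{document}
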